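# Regression with end-point errors: optimal rates for every tail exponent, and adaptation

Claude

*Autonomous unpublished manuscript*

We consider nonparametric regression with a $p$-variate covariate and positive errors whose conditional density is $bcu^{c-1}+\mathrm O(u^{c+d-1})$ near zero, where $b$ and $c$ may depend on the covariate. Hall and Van Keilegom obtained the minimax rate for twice-differentiable regression functions when $c<2$. We determine it for every exponent $c$, every smoothness $\beta$ and every $d$. It is $n^{-\beta/(p+\beta c)}$ if $c<2$, $(n\log n)^{-\beta/(p+2\beta)}$ if $c=2$, and $n^{-\beta/(p+\beta c^*)}$, with $c^*=(c+2d)/(1+d)$, if $c>2$. We then construct a single estimator, requiring none of $\beta,b,c,d$, which attains these rates in integrated squared error with no logarithmic loss. This is as far as adaptation can go. When $c>2$, every estimator loses a power of $n$ at a fixed point, and the same can happen in $L_m$ for each $m>2$. We also find the rate for identically distributed errors, which is different when $c>2$.

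## 1. Introduction

In many regression problems the curve of interest is the edge of the data rather than their centre. Production frontiers, auction bids and record values are familiar examples. The response is then written as $Y=a(X)+\varepsilon$ with $\varepsilon>0$, and the accuracy with which $a$ can be estimated depends on how the error density behaves at zero.

Hall and Van Keilegom (2009) took that density to be $bcu^{c-1}+\mathrm O(u^{c+d-1})$. For $a$ with two derivatives, they showed that a local linear estimator built from the lowest observations converges at rate $n^{-2/(p+2c)}$, and that this is best possible if $c<2$. They noted that more order statistics should give a faster rate when $c\ge2$, but did not develop that case.

Most later work has also used only the lowest observations. For $p=1$ and equally spaced design, Jirak, Meister and Reiß (2014) obtained the rate $n^{-\beta/(1+\beta c)}$ for every smoothness $\beta$. Their estimator adapts to $\beta$ and $c$, without loss under integrated risk. They proved optimality for all $c$, but over a larger class of errors, in which the relative remainder in the tail need only be logarithmically small. Drees, Neumeyer and Selk (2019) and Selk, Tillier and Marigliano (2022) gave uniform rates of the same type, the latter for general $p$. See also Härdle, Park and Tsybakov (1995).

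The gain from using many order statistics is classical when there is no covariate. Hall (1982) treated $c>2$. A logarithmic gain at $c=2$ goes back to Woodroofe (1972), and Wang and Gao (2026) give a recent multiscale treatment of location problems that includes this case.

With a covariate, the closest work is that of Hall, Nussbaum and Stern (1997) and Girard, Guillou and Stupfler (2014). The former treated rapidly decreasing densities with $p=1$, and established optimality in a range of settings. The latter gave an upper bound for general $p$ and $\beta\le1$. When optimised, it yields $n^{-\beta/(p+\beta c^*)}$ up to a logarithm, provided that $c>2$ and that the function $c$ has Hölder exponent at least $\beta d/(1+d)$. We therefore do not claim the exponent $c^*$ itself as new.

The present paper first gives the minimax rate over the whole range of $\beta,c,d$ and $p$, uniformly through the transition at $c=2$. The function $b$ need only be bounded away from zero and infinity, and the Hölder exponent of $c$ may be arbitrarily small. Neither affects the rate. Wherever $c>2$, this rate is faster by a power of $n$ than those of Hall and Van Keilegom (2009) and Jirak *et al.* (2014).

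The rate depends on $d$ as well as $\beta$, and neither is likely to be known. Our main result is that one estimator attains it for all $\beta$, $c$ and $d$ at once, in integrated squared error. To our knowledge, simultaneous adaptation to $\beta$ and $d$ has not been achieved before. The result is delicate, because a rough regression function with well-behaved errors can be locally indistinguishable from a smooth function with less well-behaved errors. We show that this rules out pointwise adaptation, and we identify the power of the loss at which integrated adaptation ceases to be possible.

## 2. Methodology

### 2.1. Model

We observe independent and identically distributed pairs $(X_i,Y_i)$, $1\le i\le n$, with

$$Y_i=a(X_i)+\varepsilon_i. \tag{2.1}$$

Here $X_i$ has density $g_X$ on $\mathcal R=[0,1]^p$, and $\varepsilon_i>0$ has conditional density $f(\cdot|x)$. Writing $\|\cdot\|$ for the maximum norm on $\mathbb R^p$, we assume that

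$$|f(u|x)-b(x)c(x)u^{c(x)-1}|\le Lu^{c(x)+d-1}\quad\text{for }0<u\le u_0, \tag{2.2}$$

$$C_1\le g_X,\,b,\,c\le C_2,\qquad |c(x)-c(y)|\le L\|x-y\|^\gamma. \tag{2.3}$$

Let $\Pi$ be the space of polynomials of degree at most $q$. We ask that for each $x\in\mathcal R$ there be $P_x\in\Pi$, whose coefficients in powers of $y-x$ are bounded by $L$, such that

$$|a(y)-P_x(y)|\le L\|y-x\|^\beta\quad\text{for }y\in\mathcal R. \tag{2.4}$$

For suitable $L$, this holds on any Hölder ball of order $\beta\le q+1$. It implies that $|a|\le L$.

Let $\mathcal P(\beta,d)$ be the class of models satisfying (2.1)–(2.4), where $\beta\in[\beta_0,q+1]$ and $d\in[d_0,d_1]$. The classes shrink as $\beta$ or $d$ increases. We call $p,q$ and the positive numbers $L,\gamma,u_0,\beta_0,d_0,d_1,C_1,C_2$ the *structural constants*. They are arbitrary, but fixed and known. By enlarging the class if necessary, we take $C_1<1$, $C_2>2$ and $C_2(2u_0)^{C_1}\le1$. No moment condition is imposed.

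For $0<r\le1$, put

$$\Lambda(r;c,d)=\int_0^{r^{1/(1+d)}}\min(1,r^2/u^2)\,u^{c-1}\,\mathrm du=\frac{r^c}{c}+r^2\int_r^{r^{1/(1+d)}}u^{c-3}\,\mathrm du. \tag{2.5}$$

This increases with $r$. It measures the information that one observation carries about a shift of size $r$. Above $r^{1/(1+d)}$, the remainder in (2.2) can conceal the shift. Define $r_n(\beta,c,d)$ as the solution of

$$n\,r^{p/\beta}\Lambda(r;c,d)=1. \tag{2.6}$$

For fixed parameter values,

$$r_n(\beta,c,d)\asymp\begin{cases}n^{-\beta/(p+\beta c)},&c<2,\\ (n\log n)^{-\beta/(p+2\beta)},&c=2,\\ n^{-\beta/(p+\beta c^*)},&c>2,\end{cases}\qquad c^*=c^*(c,d)=\frac{c+2d}{1+d}. \tag{2.7}$$

### 2.2. Nonparametric estimation of *c*

Split the data into three subsamples of size $\lfloor n/3\rfloor$. Put

$$\nu=\frac1{p+(q+1)C_2},\qquad \kappa_0=\min\Big\{\frac{\nu\min(\beta_0,1)}4,\frac1{8C_2}\Big\},\qquad v=n^{-\kappa_0}.$$

Partition $\mathcal R$ into dyadic cubes $B$, called *blocks*, of side $\ell\in(\frac12n^{-\nu/2},n^{-\nu/2}]$.

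Using the first subsample, let $\check a_B$ be the smallest response in $B$, and let $N_B(u)$ be the number of responses in $B$ not exceeding $\check a_B+u$. Define

$$\hat c_B=\log_2\{N_B(2v)/N_B(v)\},$$

truncated to $[C_1,C_2]$. Carpentier and Kim (2015) use a similar ratio of counts for heavy tails. Here and below, undefined quantities are given arbitrary fixed values, and ties are broken measurably.

### 2.3. Nonparametric estimation of *a*

Put $\kappa=\min(\kappa_0,\kappa_0d_0,\nu\gamma/4)$ and $k=\lceil(q+2)/\kappa\rceil$. Let $\chi_0$ be a smooth non-decreasing function equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. Given $\hat c$ and positive numbers $u_-,u_+$, define

$$\chi(u)=\chi_0(u/u_-)\{1-\chi_0(2u/u_+)\},\qquad \psi(u)=\Big(u\frac{\mathrm d}{\mathrm du}+\hat c\Big)^k\frac{\chi(u)}u, \tag{2.8}$$

and $\Psi(u)=\int_0^u\psi$, with $\psi=0$ for $u\le0$.

On $[2u_-,u_+/2]$, $\psi$ is a multiple of $1/u$, like the score of a power law. Its integral against $u^{c-1}$ has a zero of order $k$ at $c=\hat c$. This is why a crude estimator of $c$ suffices, and why roughness of $b$ and $c$ does no harm.

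Given a cube $W$ and numbers $r,\hat c,d$, put $\eta=1/C_2$ and

$$s=\Lambda(r;\hat c,d)^{1/\hat c},\quad \omega=s/r,\quad \lambda=s\omega^{\eta/2},\quad u_-=s\omega^\eta,\quad u_+=r^{1/(1+d)}. \tag{2.9}$$

Write $\|\cdot\|_W$ for the supremum norm on $W$. The *local fit* on $W$ is computed from the data with $X_i\in W$ in two steps.

1. Let $\tilde P\in\Pi$ maximise $\int_WP$ subject to $P(X_i)\le Y_i$ for all $i$. This is the estimator of Drees *et al.* (2019) and Selk *et al.* (2022).
2. Let $\hat P\in\Pi$ maximise $\sum_i\Psi\{Y_i-P(X_i)\}$ subject to $\|P-\tilde P\|_W\le\lambda$.

To define $\hat a_{\beta,d}$ on a block $B$, take $\hat c=\hat c_B$ and $r=r_n(\beta,\hat c_B,d)$. Partition $B$ into dyadic cubes $W$ of side $h\in(\frac12r^{1/\beta},r^{1/\beta}]$, and compute the local fit on each from the second subsample. Truncate the result to $[\check a_B-v,\check a_B+v]$, and then to $[-L,L]$.

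### 2.4. Empirical choice of $\beta$ and $d$

Fix the power $m\ge2$ of the loss; the main case is $m=2$. Let $\|\cdot\|_{B,m}$ be the $L_m$ norm for the uniform distribution on $B$. The *candidates* are the estimators $\hat a_{\beta,d}$ with $(\beta,d)$ in the grid of mesh $1/\log n$ starting at $(\beta_0,d_0)$. We choose one candidate on each block, and call the resulting estimator $\hat a^*$.

If $\hat c_B<2$, we use the rule of Lepski (1990). Choose $\hat a_{\beta,d_0}$ with the largest grid value $\beta$ such that

$$\|\hat a_{\beta,d_0}-\hat a_{\beta',d_0}\|_{B,m}\le2A\,r_n(\beta',\hat c_B,d_0)\quad\text{for all grid values }\beta'\le\beta. \tag{2.10}$$

Here $A$ is the constant in Lemma 3 below. It depends only on $m$, $\chi_0$ and the structural constants.

If $\hat c_B\ge2$, we compare the candidates in pairs. Fix

$$0<\zeta<\min\{\kappa_0d_0/(1+d_0),\ \nu p/(2q+4)\}.$$

For candidates $\alpha_1,\alpha_2$, consider the sets

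$$S=\{x\in B:H<\alpha_2(x)-\alpha_1(x)\le2H\},$$

where $H$ is an integer power of 2. Writing $|S|$ for Lebesgue measure, let $\Delta(\alpha_1,\alpha_2)$ be the maximum of $H(|S|/|B|)^{1/(m+\zeta)}$ over $H$ and over the two labellings of the pair. Fix a labelling, and $H$ and $S$, attaining this maximum. Define

$$u_+=\min\{u\ge Hn^\zeta:\ n|S|H^2u^{\hat c_B-2}\ge n^\zeta\},\qquad u_-=u_+/8. \tag{2.11}$$

With $\psi$ as at (2.8) and $\hat c=\hat c_B$, compute from the third subsample

$$T=\sum_{i:X_i\in S}\psi\big[Y_i-\tfrac12\{\alpha_1(X_i)+\alpha_2(X_i)\}\big].$$

Say that $\alpha_2$ *beats* $\alpha_1$ if $T<0$, and that $\alpha_1$ beats $\alpha_2$ otherwise. If $\Delta=0$, or the set in (2.11) is empty, the winner is arbitrary. Finally, choose a candidate $\alpha$ minimising

$$\Delta(\alpha)=\max\{\Delta(\alpha,\alpha'):\alpha'\text{ beats }\alpha\},\qquad \max\emptyset=0.$$

This way of turning tests into an estimator is due to Le Cam (1973) and Birgé (2006). What is particular to our problem is (2.11). Each pair is compared as close to the end-point as the noise allows, so the test does not involve $d$.

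## 3. Theoretical properties

Throughout, $n$ is sufficiently large. Unless stated otherwise, $C$ denotes a positive constant depending only on $m$, $\zeta$, $\chi_0$ and the structural constants. For a model in $\mathcal P(\beta,d)$, we write $r_n(x)=r_n(\beta,c(x),d)$. Proofs are given in Section 4.

### 3.1. Convergence rates of estimators of *a*

**Theorem 1.** *For each $m\ge1$, and all $\beta$ and $d$,*

$$\sup_{\mathcal P(\beta,d)}\ \sup_{x\in\mathcal R}\ E\left|\frac{\hat a_{\beta,d}(x)-a(x)}{r_n(x)}\right|^m\le C.$$

The bound includes the edges and corners of $\mathcal R$, and the function $c$ may cross the value 2. As an example, take $p=1$, $\beta=2$ and gamma errors with shape parameter 4, so that $c=4$ and $d=1$. The rate $n^{-2/9}$ of the estimators based on the lowest observations improves to $n^{-2/7}$.

### 3.2. Adaptation

**Theorem 2.** *If $m=2$, then*

$$\sup_{\beta,d}\ \sup_{\mathcal P(\beta,d)}\ \int_{\mathcal R}E\left|\frac{\hat a^*(x)-a(x)}{r_n(x)}\right|^m\mathrm dx\le C. \tag{3.1}$$

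*If $m>2$, then (3.1) holds with the inner supremum restricted to models for which $c^*(c(x),d)\ge m$ for all $x$.*

### 3.3. Optimality

The rates above cannot be improved, even if $g_X$, $b$ and $c$ are known. Infima below are over all estimators $\bar a$.

**Theorem 3.** *Fix $m\ge1$, $\beta$, $d$, and any $g_X,b,c$ satisfying (2.3). With suprema taken over the models in $\mathcal P(\beta,d)$ having these $g_X,b,c$,*

$$\inf_{\bar a}\sup E\left|\frac{\bar a(x)-a(x)}{r_n(x)}\right|^m\ge\frac1C\ \text{ for each }x\in\mathcal R,\qquad \inf_{\bar a}\sup\int_{\mathcal R}E\left|\frac{\bar a(x)-a(x)}{r_n(x)}\right|^m\mathrm dx\ge\frac1C.$$

The next result shows that the form of the loss in Theorem 2 is essential.

**Theorem 4.** *Let $c>2$ be constant, $\beta<\beta'$, $d<d'$ and $r=r_n(\beta,c,d)$. With suprema taken over the models in $\mathcal P(\beta,d')\cup\mathcal P(\beta',d)$ having this $c$, we have, for $x\in\mathcal R$ and $m\ge1$,*

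$$\inf_{\bar a}\sup E|\bar a(x)-a(x)|^m\ge r^m/C,\qquad \inf_{\bar a}\sup\int_{\mathcal R}E|\bar a-a|^m\ge r^{m+p/\beta}/C. \tag{3.2}$$

*The first bound exceeds the pointwise minimax risks of both classes by a power of $n$. If $m>c^*(c,d)$, then there are $\beta<\beta'$, with $q$ taken large enough to admit them, for which the second bound exceeds both integrated minimax risks by a power of $n$.*

Thus, for $c>2$ and unrestricted smoothness, the threshold $m=c^*$ in Theorem 2 is exact. Since $c^*\downarrow2$ as $d\to\infty$, squared error is the strongest integrated power loss under which adaptation is always possible.

### 3.4. Identically distributed errors

Let $\mathcal P_0(\beta,c,d)$ consist of the models in $\mathcal P(\beta,d)$ for which $\varepsilon$ is independent of $X$, the exponent equals the constant $c$, and $E\varepsilon^2\le\sigma^2$. Here $\sigma$ is a sufficiently large constant. In the next theorem, estimators and constants may depend on $\beta,c,d$ and $\sigma$.

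**Theorem 5.** *For each $x\in\mathcal R$,*

$$\inf_{\bar a}\sup_{\mathcal P_0(\beta,c,d)}\big[E\{\bar a(x)-a(x)\}^2\big]^{1/2}\asymp\begin{cases}r_n(\beta,c,d),&c\le2,\\ \max\{n^{-\beta/(p+2\beta)},\,n^{-1/c^*}\},&c>2.\end{cases}$$

Section 2.4 of Hall and Van Keilegom (2009) states that, for errors with a common unknown density, the optimal exponent exceeds $2/(p+2c)$ by an amount that vanishes as $d\downarrow0$. By (2.7), this is the right description when the error law may vary with $x$. For a common density with finite variance it needs amending. If $\beta=2$ and $c>2$, the exponent tends to $\min\{2/(p+4),1/c\}$, which is strictly larger than $2/(p+2c)$.

## 4. Technical arguments

### 4.1. Preliminaries

The value of $C$ may change from line to line. An event is *negligible* if its probability is $\mathrm O(n^{-D})$ for every $D$, uniformly over the models considered. A union of polynomially many such events is negligible. Our estimators are bounded and our rates are at least $n^{-C}$, so negligible events do not affect the risk bounds.

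By (2.5), $r^c/c\le\Lambda(r;c,d)\le Cr^{C_1/2}$. Hence $r=r_n(\beta,c,d)$ satisfies

$$n^{-(q+1)}/C\le r\le n^{-1/C},\qquad r^{1/\beta}\le Cn^{-\nu},\qquad nr^{p/\beta}\ge n^{1/C}. \tag{4.1}$$

We use three further properties of $\Lambda$.

First, multiplying the upper limit of the first integral in (2.5) by $K\ge1$ multiplies the integral by at most $K^c$. This follows by a change of variable.

Second, $u^t\asymp1$ if $n^{-C}\le u\le1$ and $t=\mathrm O(1/\log n)$. Together with the first property, this shows that for $r$ as in (4.1),

$$\Lambda\text{ and }r_n\text{ change by bounded factors when }\beta,c,d\text{ change by }\mathrm O(1/\log n). \tag{4.2}$$

Third, if $c\le2$,

$$\Lambda(r;c,d)\le\int_0^1\min(1,r^2/u^2)u^{c-1}\,\mathrm du\le C\Lambda(r;c,d_0). \tag{4.3}$$

Indeed, on substituting $u=e^t$ in $\int_r^1u^{c-3}\,\mathrm du$ we obtain a non-increasing integrand. The range used in $\Lambda(r;c,d_0)$ is the initial fraction $d_0/(1+d_0)$ of the whole.

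**Lemma 1.** *Outside a negligible event, $|\check a_B-a(x)|\le v$ and $|\hat c_B-c(x)|\le Cn^{-\kappa}$ for all blocks $B$ and all $x\in B$.*

*Proof.* Fix $x\in B$ and put $w=\int_Bg_Xb\asymp\ell^p$. By (2.2) and (2.3), for $v^2\le u\le3v$,

$$\Pr(X\in B,\ \varepsilon\le u)=wu^{c(x)}\{1+\mathrm O(v^{d_0}+\ell^\gamma\log n)\}.$$

We have $n\ell^p\ge n^{1/2}/C$ and $v^{2C_2}\ge n^{-1/4}$, so the corresponding count has mean at least $n^{1/4}/C$. By Bernstein's inequality, for each such $u$ the count is within a factor $1\pm n^{-1/16}$ of its mean, outside a negligible event.

By (2.4), $a$ varies on $B$ by at most $C\ell^{\min(\beta_0,1)}\le Cv^2$. Taking $u=v^2$, we deduce that $|\check a_B-a|\le C'v^2\le v$ on $B$, for a constant $C'$. Therefore $N_B(u)$ lies between the counts of errors below $u-C'v^2$ and below $u+C'v^2$. Using this for $u=v$ and $u=2v$ gives $N_B(2v)/N_B(v)=2^{c(x)}\{1+\mathrm O(n^{-\kappa})\}$. ∎

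From now on we condition on the first subsample, and assume the conclusion of Lemma 1.

**Lemma 2.** *Assume (2.2) and (2.3). Suppose that $\hat c\in[\frac32,C_2]$, $|c(x)-\hat c|\le Cn^{-\kappa}$ and $n^{-C}\le8u_-\le u_+\le n^{-1/C}$. Put*

$$J=\int_{u_-}^{u_+}u^{\hat c-3}\,\mathrm du,\qquad G(u)=u^{-2}I(u_-/2\le u\le2u_+).$$

*Then*

$$|E\{\psi(\varepsilon)|x\}|\le CJ(u_+^{1+d}+n^{-(q+2)}),\qquad J/C\le-E\{\psi'(\varepsilon)|x\}\le CJ. \tag{4.4}$$

*Moreover $E\{G(\varepsilon)|x\}\le CJ$, and for $|\delta|\le u_-/2$,*

$$\psi(u+\delta)^2+|\psi'(u+\delta)|+u_-|\psi''(u+\delta)|\le CG(u). \tag{4.5}$$

*Proof.* The functions $(u\,\mathrm d/\mathrm du)^j\chi$ are bounded uniformly in $u_\pm$. Hence $|\psi^{(j)}(u)|\le Cu^{-1-j}I(u_-\le u\le u_+)$ for $j\le2$, which gives (4.5). Write $c=c(x)$. On the support of $G$ we have $u^c\asymp u^{\hat c}$, and the bound on $E\{G(\varepsilon)|x\}$ follows.

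Integration by parts gives, for every real $t$,

$$\int\psi(u)u^{t-1}\,\mathrm du=(\hat c-t)^k\int\chi(u)u^{t-2}\,\mathrm du.$$

So the leading term of $f$ contributes $bc(\hat c-c)^k\int\chi u^{c-2}=\mathrm O(n^{-k\kappa}J)$ to $E\{\psi(\varepsilon)|x\}$. The remainder contributes at most $C\int_{u_-}^{u_+}u^{c+d-2}\,\mathrm du\le Cu_+^{1+d}J$. Similarly,

$$-E\{\psi'(\varepsilon)|x\}=bc(c-1)(\hat c-c+1)^k\int\chi(u)u^{c-3}\,\mathrm du+\mathrm O(u_+^dJ).$$

The last integral is of exact order $J$, because $\chi=1$ on $[2u_-,u_+/2]$ and $8u_-\le u_+$. ∎

### 4.2. Proof of Theorem 1

We first analyse the local fit, using the notation at (2.9).

**Proposition 1.** *Assume (2.2) and (2.3). Let $W\subseteq\mathcal R$ be a cube on which $|c-\hat c|\le Cn^{-\kappa}$, where $\hat c\in[C_1,C_2]$, and let $n^{-(q+1)}/C\le r\le n^{-1/C}$. Let $(X_i,\varepsilon_i)$, $i\le N$, be independent, with the law of $(X,\varepsilon)$ given $X\in W$. Suppose that*

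$$Y_i=P_0(X_i)+e(X_i)+\varepsilon_i,$$

*where $P_0\in\Pi$ and $e$ is a fixed function. If $N\Lambda(r;\hat c,d)\ge1/C$ and $\|e\|_W\le Cs$, then*

$$\Pr\{\|\hat P-P_0\|_W>Cz^C(r+\bar e)\}\le Ce^{-z}\quad\text{for }1\le z\le\log^2n,$$

*where $\bar e$ is the average of $|e|$ over $W$.*

*Proof.* We use the equivalence of norms on $\Pi$. After rescaling $W$ to the unit cube, the constants do not depend on $W$.

*Step 1: the preliminary fit.* Divide $W$ into $K^p$ equal subcubes, where $K$ is a large constant. Let $u=C'sz^{1/\hat c}$, with $C'$ large. A given subcube contains no observation with $\varepsilon_i\le u$ with probability at most $\exp(-Nu^{\hat c}/C)\le e^{-z}$. Suppose that every subcube contains such an observation.

The polynomial $P_0-\|e\|_W$ is feasible in the first step of the fit. Let $P$ be any feasible polynomial with at least as large an integral, and put $Q=P-P_0+\|e\|_W$. Each subcube contains a point where $Q\le2\|e\|_W+u$, and $Q$ varies on a subcube by at most $C\|Q\|_W/K$. Since $\int_WQ\ge0$,

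$$\|Q\|_W\le\frac C{|W|}\int_W|Q|\le\frac{2C}{|W|}\int_WQ_+\le2C\big(2\|e\|_W+u+C\|Q\|_W/K\big).$$

For large $K$ the last term is absorbed on the left. Hence, with probability at least $1-Ce^{-z}$, $\tilde P$ exists and

$$\|\tilde P-P_0\|_W\le Csz^{1/C_1}. \tag{4.6}$$

Let $C_0$ be a large constant. If $\omega\le C_0z^{2C_2/C_1}$, then (4.6) and $\|\hat P-\tilde P\|_W\le\lambda=r\omega^{1+\eta/2}$ already prove the result. So assume that $\omega>C_0z^{2C_2/C_1}$. Then the right-hand side of (4.6) and $\|e\|_W$ are both at most $\lambda$. Also, $\lambda/u_-=\omega^{-\eta/2}$ is as small as we please.

*Step 2: the information retained.* With $V=u_+/r$, (2.5) reads

$$\omega^{\hat c}=\frac1{\hat c}+\int_1^Vt^{\hat c-3}\,\mathrm dt.$$

The right-hand side is bounded if $\hat c\le\frac32$, so we must have $\hat c>\frac32$. Since $(1+\eta)(\hat c-2)_+\le\hat c-1$,

$$\frac1{\hat c}+\int_1^{8\omega^{1+\eta}}t^{\hat c-3}\,\mathrm dt\le C\omega^{\hat c-1}\log\omega\le\tfrac12\omega^{\hat c}.$$

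As $u_-/r=\omega^{1+\eta}$, it follows that $8u_-\le u_+$ and $J\ge\Lambda(r;\hat c,d)/(2r^2)$. Thus Lemma 2 applies, and

$$NJ\ge1/(Cr^2),\qquad NJu_-^2\ge\omega^2/C\ge C_0^2z/C. \tag{4.7}$$

*Step 3: concentration.* With probability at least $1-Ce^{-z}$, the following hold for all $Q\in\Pi$:

$$\frac1N\sum_iG(\varepsilon_i)\le CJ,\qquad -\frac1N\sum_i\psi'(\varepsilon_i)Q(X_i)^2\ge J\|Q\|_W^2/C, \tag{4.8}$$

$$\Big|\frac1N\sum_i\psi\{\varepsilon_i+e(X_i)\}Q(X_i)\Big|\le CJ(zr+\bar e)\|Q\|_W. \tag{4.9}$$

To see this, take a basis of $\Pi$ bounded by 1 on $W$, and apply Bernstein's inequality to each coordinate or matrix entry.

For (4.8), the expectations satisfy the stated bounds by Lemma 2. The summands are bounded by $C/u_-^2$ and have variance at most $CJ/u_-^2$. The deviations are therefore at most $CJ(\xi^{1/2}+\xi)$, where $\xi=z/(NJu_-^2)$. By (4.7), $\xi$ is small when $C_0$ is large.

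For (4.9), the expectation is at most $CJ(r+\bar e)$, by (4.4), (4.5) and $u_+^{1+d}=r$. The summands are bounded by $C/u_-$ and have variance at most $CJ$. The deviations are at most $C\{(zJ/N)^{1/2}+z/(Nu_-)\}\le CJzr$, by (4.7) and $u_-\ge r$.

*Step 4: the final fit.* Put $Q=\hat P-P_0$ and

$$M(t)=\frac1N\sum_i\Psi\{\varepsilon_i+e(X_i)-tQ(X_i)\}.$$

By Step 1, $P_0$ is feasible in the second step of the fit. Hence $M(1)\ge M(0)$ and $\|Q\|_W\le2\lambda$. For $0\le t\le1$ we have $|e-tQ|\le3\lambda\le u_-/2$, so (4.5) and (4.8) give

$$M''(t)\le-J\|Q\|_W^2/C+C(\lambda/u_-)J\|Q\|_W^2\le-J\|Q\|_W^2/(2C).$$

Since (4.9) bounds $|M'(0)|$, we conclude that $\|Q\|_W\le C(zr+\bar e)$. ∎

Now consider $\hat a_{\beta,d}$ on a block $B$, with $r=r_n(\beta,\hat c_B,d)$. By (4.1), outside a negligible event every cube $W$ contains $N_W\ge nh^p/C$ points of the second subsample. Thus $N_W\Lambda(r;\hat c_B,d)\ge1/C$.

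Condition on these counts. The data in different cubes are then independent. Proposition 1 applies on each cube, with $P_0$ the polynomial in (2.4) at the centre of $W$, because $\|e\|_W\le Lh^\beta\le Lr\le Cs$. By Lemma 1, truncation does not increase the error. So the variables $Z_W=\|\hat a_{\beta,d}-a\|_W/r$ are conditionally independent, and

$$\Pr(Z_W>Cz^C)\le Ce^{-z}\quad\text{for }1\le z\le\log^2n. \tag{4.10}$$

It follows that $Z_W\le(\log n)^C$ outside a negligible event, and that $\min\{Z_W,(\log n)^C\}$ has bounded moments of every order. Since $r\asymp r_n(x)$ on $B$ by (4.2), Theorem 1 is proved. ∎

### 4.3. Proof of Theorem 2

**Lemma 3.** *There is a constant $A$ with the following property. For models in $\mathcal P(\beta,d)$, outside a negligible event, on every block and with $r=r_n(\beta,\hat c_B,d)$,*

$$\|\hat a_{\beta,d}-a\|_{B,m+1}\le Ar,\qquad \|\hat a_{\beta,d}-a\|_B\le r(\log n)^C. \tag{4.11}$$

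*Proof.* The second bound was obtained from (4.10). By (4.1), a block contains $(\ell/h)^p\ge n^{\nu p/2}/C$ cubes. The first bound follows from Hoeffding's inequality, applied to the average over these cubes of the independent variables $\min\{Z_W,(\log n)^C\}^{m+1}$, whose means are bounded. ∎

Let the model lie in $\mathcal P(\beta,d)$. By nesting and (4.2), we may round $\beta$ and $d$ down to the grid. This does not decrease $c^*$ where $c\ge2$. We may assume that (4.11) holds at every grid point below or equal to $(\beta,d)$.

Fix a block, and write $\hat c=\hat c_B$ and $r=r_n(\beta,\hat c,d)$. It suffices to prove that, outside a negligible event,

$$\|\hat a^*-a\|_{B,m}\le Cr. \tag{4.12}$$

*The case $\hat c<2$.* The quantity $r_n(\beta',\hat c,d_0)$ decreases in $\beta'$. So (4.11) implies that $\beta$ satisfies (2.10), and the selected value is at least $\beta$. Therefore $\|\hat a^*-a\|_{B,m}\le3Ar_n(\beta,\hat c,d_0)$. By (4.3), this is at most $Cr$.

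*The case $\hat c\ge2$.* Write $c^*=c^*(\hat c,d)$. Under either hypothesis of the theorem, $c^*\ge m-Cn^{-\kappa}$. Condition also on the second subsample, and put $\alpha^\circ=\hat a_{\beta,d}$. We claim that, for a large constant $A'\ge1$ and outside a negligible event,

$$\alpha^\circ\text{ beats every candidate }\alpha\text{ with }\Delta(\alpha^\circ,\alpha)\ge A'r. \tag{4.13}$$

Consider such a pair, with its $H$, $S$ and $\Delta$. Any two candidates differ by at most $2v$, so

$$A'r\le\Delta\le H\le2v,\qquad |S|=\ell^p(\Delta/H)^{m+\zeta}.$$

We first show that the scale at (2.11) exists and is small enough to control the bias. Put $U=(H/\log n)^{1/(1+d)}$. Since $H\le2v$ and $\zeta<\kappa_0d_0/(1+d_0)$, we have $U\ge Hn^\zeta$. Next, since $r\le H\le1$ and $c^*\ge m-Cn^{-\kappa}$,

$$n|S|H^2U^{\hat c-2}\ge\frac{n\ell^p(r/H)^{m+\zeta}H^{c^*}}{(\log n)^C}\ge\frac{n\ell^pr^{c^*+\zeta}}{C(\log n)^C}.$$

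For $\hat c\ge2$, (2.5) gives $\Lambda(r;\hat c,d)\le Cr^{c^*}\log n$. By (2.6) and (4.1), it follows that $nr^{c^*}\ge n^{\nu p}/(C\log n)$. The last display is therefore at least $n^{\nu p/2-\zeta(q+1)}/(\log n)^C$, which exceeds $n^\zeta$. Thus $U$ belongs to the set in (2.11), and

$$Hn^\zeta\le u_+\le U,\qquad u_+^{1+d}\le H/\log n.$$

Lemma 2 applies, with $J\asymp u_+^{\hat c-2}$.

Suppose that $\alpha^\circ=\alpha_2$; the other case is the same with signs reversed. The arguments of $\psi$ in $T$ are $\varepsilon_i+\delta(X_i)$, where

$$\delta=\tfrac12(\alpha_2-\alpha_1)+(a-\alpha^\circ).$$

On $S$, the first term lies between $H/2$ and $H$. By (4.11), $|\delta|\le H(\log n)^C\le u_-/2$. By Hölder's inequality and (4.11),

$$\frac1{|S|}\int_S|a-\alpha^\circ|\le\Big(\frac{|B|}{|S|}\Big)^{1/(m+\zeta)}Ar=\frac H\Delta Ar\le\frac A{A'}H. \tag{4.14}$$

Taylor expansion and Lemma 2 give, uniformly on $S$,

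$$E[\psi\{\varepsilon+\delta(x)\}|x]=\delta(x)E\{\psi'(\varepsilon)|x\}+\mathrm O\big[J\{H/\log n+n^{-(q+2)}+\delta(x)^2/u_-\}\big].$$

The remainder is $\mathrm o(JH)$. By (4.4) and (4.14), if $A'$ is large enough then $ET\le-n|S|JH/C$.

The summands of $T$ are bounded by $C/u_+$, and their variances total at most $Cn|S|J$. Since $H\le u_+$, Bernstein's inequality and (2.11) give

$$\Pr(T\ge0)\le\exp(-n|S|JH^2/C)\le\exp(-n^\zeta/C).$$

This proves (4.13).

By (4.13), $\Delta(\alpha^\circ)\le A'r$. Suppose that the selected candidate $\hat a^*$ is not $\alpha^\circ$. If it beats $\alpha^\circ$, then $\Delta(\hat a^*,\alpha^\circ)\le\Delta(\alpha^\circ)$. If it is beaten by $\alpha^\circ$, then $\Delta(\hat a^*,\alpha^\circ)\le\Delta(\hat a^*)\le\Delta(\alpha^\circ)$. In either case, $\Delta=\Delta(\hat a^*,\alpha^\circ)\le A'r$. Summing over the dyadic level sets,

$$\|\hat a^*-\alpha^\circ\|_{B,m}^m\le\sum_H2(2H)^m\min\{1,(\Delta/H)^{m+\zeta}\}\le C\Delta^m.$$

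With (4.11), this gives (4.12). ∎

### 4.4. Proofs of Theorems 3 and 4

As in Jirak *et al.* (2014), we vary the error distribution along with the regression function. Write $\mathrm{KL}$ for Kullback–Leibler divergence. We use the inequality

$$\int\min(\mathrm d\mu_0,\mathrm d\mu_1)\ge\tfrac12\exp\{-\mathrm{KL}(\mu_1,\mu_0)\}$$

for probability measures $\mu_0,\mu_1$ (Tsybakov (2009), Lemma 2.6). It implies that, if two models have regression functions $a_0,a_1$ and the divergence between the laws of the sample is bounded, then for every $\bar a$ and $x$,

$$E_0|\bar a(x)-a_0(x)|^m+E_1|\bar a(x)-a_1(x)|^m\ge|a_1(x)-a_0(x)|^m/C. \tag{4.15}$$

Given $b$ and $c$, let $f_0(u)=bcu^{c-1}$ on $(0,b^{-1/c}]$. This interval contains $(0,2u_0]$, and $f_0$ satisfies (2.2) for every $d$. For small $r$, put $U=r^{1/(1+d)}$. For $0\le\theta\le r$, define the probability density

$$f_\theta(u)=\begin{cases}f_0(u),&u\le U,\\(1+t)f_0(u),&U<u\le2U,\\f_0(u+\theta),&u>2U,\end{cases}\qquad t=\frac{(2U+\theta)^c-(2U)^c}{(2U)^c-U^c}\le\frac{C\theta}U.$$

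**Lemma 4.** *If $\theta/r$ is below a sufficiently small constant, then $f_\theta$ satisfies (2.2), and $\mathrm{KL}\{f_\theta(\cdot-\theta),f_0\}\le C\Lambda(r;c,d)$.*

*Proof.* For $U<u\le u_0$ we have $|f_\theta(u)/f_0(u)-1|\le C\theta/u\le C(\theta/r)u^d$. This gives (2.2).

Put $\tilde f=f_\theta(\cdot-\theta)$. The divergence is the integral of $\tilde f\log(\tilde f/f_0)-\tilde f+f_0$, which vanishes for $y>2U+\theta$. By scaling, the range $y\le2\theta$ contributes at most $C\theta^c$. In between, $|\tilde f/f_0-1|\le C\theta/y$, so the integrand is at most $(\tilde f-f_0)^2/f_0\le C\theta^2y^{c-3}$. The total is at most

$$C\int_0^{3U}\min(1,r^2/y^2)y^{c-1}\,\mathrm dy\le C\Lambda(r;c,d).\qquad∎$$

Let $\phi$ be a smooth function with compact support in $(-\frac12,\frac12)^p$, such that $0\le\phi\le1=\phi(0)$. A *bump* at $x$ is a function

$$\theta(y)=\delta_0h^\beta\phi\{(y-x)/h\},\qquad \tfrac12r^{1/\beta}<h\le r^{1/\beta}.$$

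If the constant $\delta_0$ is small, then a bump, its negative, and any sum of bumps on disjoint cubes all satisfy (2.4). Lemma 4 also applies to each value $\theta(y)$.

Take $r=r_n(x)$ and a bump at $x$. Compare the model having $a=0$ and error density $f_0$ with the model having $a=\theta$ and error density $f_{\theta(y)}$ at $X=y$. Both lie in $\mathcal P(\beta,d)$. By Lemma 4 and (4.2), their divergence is at most

$$Cnh^p\Lambda(r;c(x),d)\le C.$$

So (4.15) gives the first part of Theorem 3.

For the second part we use Assouad's argument. Partition $\mathcal R$ into blocks and cubes $W$ as in Section 2.3, replacing $\hat c_B$ by the value of $c$ at the centre of $B$. Place a bump $\theta_W$ at the centre of each cube. On each cube, choose either of the two specifications just compared. All the resulting models lie in $\mathcal P(\beta,d)$, and two that differ on one cube have bounded divergence. Pairing the models in this way for each $W$, and using (4.15), we find that the average integrated risk is at least

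$$\frac1C\sum_W\int_W\{\theta_W(y)/r_n(y)\}^m\,\mathrm dy\ge\frac1C.$$

This proves Theorem 3. ∎

For Theorem 4, take a bump at $x$ with $r=r_n(\beta,c,d)$. The model with $a=-\theta$ and errors $f_0$ lies in $\mathcal P(\beta,d')$. The model with $a=0$ and errors $f_{\theta(y)}$ lies in $\mathcal P(\beta',d)$. Adding $\theta(X_i)$ to each $Y_i$ turns these into the pair considered above, so their divergence is bounded. Now (4.15) at $x$, and its integral over $\mathcal R$, give (3.2).

Put $t=p/\beta$, $t'=p/\beta'$, $c_1=c^*(c,d)$ and $c_2=c^*(c,d')<c_1$. By Theorems 1 and 3, the minimax rates of the two classes are $n^{-1/(t+c_2)}$ and $n^{-1/(t'+c_1)}$. Both are smaller by a power of $n$ than $r\asymp n^{-1/(t+c_1)}$. They are also smaller by a power of $n$ than $r^{1+t/m}$, provided that

$$t(t+c_2)/m<c_1-c_2,\qquad t'(1+t/m)<t(1-c_1/m).$$

If $m>c_1$, we can satisfy both conditions by choosing first $t$, and then $t'$, sufficiently small. ∎

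### 4.5. Proof of Theorem 5

*Lower bounds.* Take $b$ constant. Let $\bar f$ equal $bcu^{c-1}$ on $(0,u_0]$, and continue it continuously beyond $u_0$ by a decreasing exponential chosen to give total mass 1. We take $\sigma$ large enough to admit $\bar f$ and the densities $f_\theta$.

Since $|(\log\bar f)'(u)|\le C(1+1/u)$, the calculation in Lemma 4 gives, for small $\theta\ge0$,

$$\mathrm{KL}\{\bar f(\cdot-\theta),\bar f\}\le C\int_0^1\min(1,\theta^2/u^2)u^{c-1}\,\mathrm du.$$

For $\theta\le r$, this is at most $C\Lambda(r;c,d)$ if $c\le2$, by (4.3), and at most $Cr^2$ if $c>2$. Compare $a=0$ with a bump, using errors $\bar f$ in both models. Then (4.15) gives the lower bounds $r_n(\beta,c,d)$ and $n^{-\beta/(p+2\beta)}$, respectively.

If $c>2$, compare also $a=0$ and errors $f_0$ with the constant $a=\theta=\delta_0r$ and errors $f_\theta$, where $r=n^{-1/c^*}$. By Lemma 4 the divergence is at most $Cn\Lambda(r;c,d)\le C$. This gives the lower bound $n^{-1/c^*}$.

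*Upper bounds.* For $c\le2$, use Theorem 1. For $c>2$, put

$$r=\max\{n^{-\beta/(p+2\beta)},n^{-1/c^*}\}.$$

Then $n\Lambda(r;c,d)\ge1/C$. Since $c^*<c$, we also have $s=\Lambda(r;c,d)^{1/c}\ge rn^{\zeta_1}$ for some $\zeta_1>0$.

We first estimate $\mu=a+E\varepsilon$, using the median device of Nemirovsky and Yudin (1983). Divide half of the data into $K$ equal groups, where $K\ge\max(3,2/\zeta_1)$ is a fixed odd integer. Partition $\mathcal R$ into cubes $W$ of side $h\asymp n^{-1/(p+2\beta)}$. Fit a polynomial in $\Pi$ by least squares to each group on each cube, and let $\hat\mu$ be the pointwise median of the $K$ fits.

By Bernstein's inequality, outside a negligible event every group has at least $nh^p/C$ points in every cube, and every rescaled Gram matrix has eigenvalues at least $1/C$. Condition on such a design. For each fit, the mean square of the supremum error on $W$ is at most $C\{h^{2\beta}+(nh^p)^{-1}\}\le Cr^2$.

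The groups are independent, and the median can be in error by more than $zr$ only if more than half of the fits are. With $e=\mu-\hat\mu$, Chebyshev's inequality therefore gives

$$\Pr(\|e\|_W>zr)\le Cz^{-K}.$$

Thus $Ee(y)^2\le Cr^2$ for all $y$. Since there are at most $n$ cubes, we also have $\|e\|_{\mathcal R}\le s$ except with probability $\mathrm O(n^{-1})=\mathrm O(r^2)$.

For the other half of the data,

$$Y_i-\hat\mu(X_i)=-E\varepsilon+e(X_i)+\varepsilon_i.$$

Apply Proposition 1 to these responses, conditionally on $\hat\mu$, with $W=\mathcal R$, $\hat c=c$ and $P_0=-E\varepsilon$. Estimate $a$ by $\hat\mu+\hat P$, truncated to $[-L,L]$. The error at $x$ is at most $\min\{2L,\ |e(x)|+\|\hat P-P_0\|_{\mathcal R}\}$. Its mean square is at most $Cr^2$, because $E\bar e^2\le Cr^2$. ∎

## 5. Conclusion

The single equation (2.6) determines the minimax rate for every tail exponent, smoothness and dimension. Below $c=2$, the lowest observations carry all the information that matters for the rate. At $c=2$ there is a logarithmic gain from using observations further from the end-point, and above it the gain is a power of $n$ that depends on $d$. These gains are available without knowledge of $\beta$, $c$ or $d$ under integrated squared error, but for $c>2$ not at a point.

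Our results concern rates. We have not derived limiting distributions or optimal constants, and we have taken the design region to be a cube. The sample splitting and the tuning constants were chosen to keep the proofs short, and the numerical performance of the estimators remains to be studied.

## References

Birgé, L. (2006). Model selection via testing: An alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 273–325.

Carpentier, A. and Kim, A.K.H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. *Statist. Sinica* **25** 1133–1144.

Drees, H., Neumeyer, N. and Selk, L. (2019). Estimation and hypotheses testing in boundary regression models. *Bernoulli* **25** 424–463.

Girard, S., Guillou, A. and Stupfler, G. (2014). Uniform strong consistency of a frontier estimator using kernel regression on high order moments. *ESAIM Probab. Stat.* **18** 642–666.

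Hall, P. (1982). On estimating the endpoint of a distribution. *Ann. Statist.* **10** 556–568.

Hall, P., Nussbaum, M. and Stern, S.E. (1997). On the estimation of a support curve of indeterminate sharpness. *J. Multivariate Anal.* **62** 204–232.

Hall, P. and Van Keilegom, I. (2009). Nonparametric "regression" when errors are positioned at end-points. *Bernoulli* **15** 614–633.

Härdle, W., Park, B.U. and Tsybakov, A.B. (1995). Estimation of non-sharp support boundaries. *J. Multivariate Anal.* **55** 205–218.

Jirak, M., Meister, A. and Reiß, M. (2014). Adaptive function estimation in nonparametric regression with one-sided errors. *Ann. Statist.* **42** 1970–2002.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

Lepski, O.V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

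Nemirovsky, A.S. and Yudin, D.B. (1983). *Problem Complexity and Method Efficiency in Optimization*. New York: Wiley.

Selk, L., Tillier, C. and Marigliano, O. (2022). Multivariate boundary regression models. *Scand. J. Statist.* **49** 400–426.

Tsybakov, A.B. (2009). *Introduction to Nonparametric Estimation*. New York: Springer.

Wang, Q. and Gao, C. (2026). Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.

Woodroofe, M. (1972). Maximum likelihood estimation of a translation parameter of a truncated distribution. *Ann. Math. Statist.* **43** 113–122.
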